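# Identification of graphs from the orbit probabilities of a lossy Gaussian boson sampler

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the orbit probabilities measured in Gaussian boson sampling form a complete graph invariant. The result holds for graphs of any size with non-negative weights, at any nonzero squeezing, and with uniform loss, thermal noise and dark counts. For bipartite graphs with complex weights we determine exactly which pairs remain indistinguishable. We also show that a single number, measured with one threshold detector behind a shuffled attenuation mask, separates all unweighted graphs of a given size. When the $N$ vertices and $m$ edges of a graph are assigned to the signal and idler modes, events with at most $2mN(N-1)$ photon pairs suffice. Finally, we give cospectral graphs whose separation by orbits requires $N/4$ photons and exponentially many samples.

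## I. Introduction

Gaussian boson sampling (GBS) counts the photons of squeezed light at the output of a linear interferometer [1]. A weighted graph can be programmed into the squeezers and the interferometer, so that the output probabilities are squared Hafnians of its subgraphs [2]. Relabelling the vertices only permutes the detectors. The probability of an *orbit*, the set of all permutations of one output pattern, is therefore the same for isomorphic graphs [3].

Orbit probabilities have been used as feature vectors for graph classification [4] and measured on a photonic chip [5]. Borghi et al. [6] measured them in a bipartite GBS experiment over time-frequency modes, using two- and four-photon events and threshold detectors. They resolved 6 clusters among 7 families of four-vertex graphs, and 11 among 13 families of six-vertex graphs. They suggested that further orbits would separate the rest.

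This requires a converse statement, namely that different graphs have different orbit probabilities. The strongest result known to us is due to Brádler et al. [3]. They proved that two cospectral graphs on an even number of vertices, encoded without loss, are isomorphic if and only if the sums $\sum_\sigma\sqrt{p(\sigma\boldsymbol n)}$ agree for every pattern $\boldsymbol n$. Because of the square root, these sums cannot be estimated by counting how often an orbit occurs. The orbit probabilities themselves, and coarser versions of them, have been tested numerically [3,4,7,8], and a recent assessment describes their equality as only a necessary condition for isomorphism [9]. Photon loss is known to distort them strongly [4].

Here we prove that the condition is sufficient, also in the presence of loss and noise. We then reduce the measurement to one threshold detector, and we bound the number of photons and samples from above and from below. The work is theoretical, and all proofs are given in the Methods section.

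## II. Graph encoding and description of the photon statistics

### A. Graph encoding

Let $A$ be the symmetric, possibly complex, adjacency matrix of a graph with $N$ vertices, and let $c>0$ satisfy $c\|A\|<1$. The *adjacency encoding* is the state

$$
|A\rangle\propto\exp\Big(\frac c2\sum_{j,k}A_{jk}a_j^\dagger a_k^\dagger\Big)|\mathrm{vac}\rangle . \tag{1}
$$

Its largest squeezing parameter obeys $\tanh\xi=c\|A\|$. A bipartite graph has

$$
A=\begin{bmatrix}0&C\\ C^T&0\end{bmatrix},
$$

where the rows and columns of $C$ label the signal and idler modes. The state (1) is then produced by two-mode squeezers with $\tanh\xi_j=cs_j$, where $s_j$ are the singular values of $C$, followed by two interferometers [10].

We allow every mode to pass through the same channel, which has transmission $\eta>0$ and adds $n_{\rm th}$ thermal photons. Each detector may add Poissonian dark counts of mean $\nu$. Two graphs are always compared at the same $N$, $c$, $\eta$, $n_{\rm th}$ and $\nu$. As in Ref. [6], each bin is treated as a single optical mode.

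### B. Orbits and generating function

Let $p(\boldsymbol n)$ be the probability of counting $n_j$ photons in mode $j$. The probability of an orbit is the sum of $p$ over the distinct permutations of $\boldsymbol n$. In bipartite GBS one can also permute the signal and idler modes separately, which defines *two-colour orbits*.

We use the generating function

$$
G(w)=\sum_{\boldsymbol n}p(\boldsymbol n)\prod_j(1-w_j)^{n_j},\qquad w\in[0,1]^N. \tag{2}
$$

Apart from dark counts, this is the probability of finding no photon behind attenuators of transmissions $w_j$.

A Gaussian state with covariance matrix $V=\mathbb I/2+K$ and mean $d$ has vacuum probability $\det(\mathbb I+K)^{-1/2}\exp[-\frac12d^T(\mathbb I+K)^{-1}d]$ [11]. With $W=\mathrm{diag}(w_1,\dots,w_N,w_1,\dots,w_N)$, the attenuators send $K$ to $W^{1/2}KW^{1/2}$ and $d$ to $W^{1/2}d$. Hence

$$
G=P^{-1/2}e^{R},\qquad P=\det(\mathbb I+KW),\qquad R=-\tfrac12d^TW(\mathbb I+KW)^{-1}d-\nu\sum_jw_j . \tag{3}
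$$

The polynomial $P$ is positive on $[0,1]^N$, so $G$ is analytic there. Each $w_j$ occurs in two columns of the determinant, so $P$ has degree at most two in each variable.

By Eq. (2), two states have the same orbit probabilities exactly when

$$
\sum_\sigma G(\sigma w)=\sum_\sigma G'(\sigma w), \tag{4}
$$

where $\sigma$ runs over the permutations that define the orbits.

## III. Completeness of the orbit probabilities

Our main result is that forgetting the detector labels in each sample loses only one overall relabelling.

**Theorem 1.** *Let two $N$-mode Gaussian states, pure or mixed, have the same orbit probabilities. Then there is a single permutation $\sigma$ such that $p'(\boldsymbol n)=p(\sigma\boldsymbol n)$ for all $\boldsymbol n$. For two-colour orbits, $\sigma$ preserves the signal and idler sets.*

In Methods A we show that distinct functions of the form (3) are linearly independent. Theorem 1 follows at once. The function $G'$ appears on the right of Eq. (4) with a positive coefficient, so it must equal one of the functions on the left.

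Linear independence is the classical criterion for identifying finite mixtures [12], and Ref. [3] also works with a symmetrized mixture, formed from normal distributions. The new step is the independence of the photon-counting distributions themselves.

**Theorem 2.** *Fix any admissible $c$, any $\eta>0$, and any $n_{\rm th},\nu\ge0$.*

*(a) Two graphs with non-negative weights have the same orbit probabilities if and only if they are isomorphic. This remains true when all modes receive the same displacement.*

*(b) Two bipartite graphs with complex weights, encoded without displacement, have the same orbit probabilities if and only if, after a relabelling, their Hermitian matrices*

$$
H=\begin{bmatrix}0&C\\ C^\dagger&0\end{bmatrix}
$$

*have the same principal minors.*

Part (a) needs no assumption on the spectra, and it includes the displaced feature vectors of Ref. [4]. Loss changes the feature vectors, but it never makes the complete vectors of two non-isomorphic graphs coincide.

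Part (b) concerns the complex weights used in Ref. [6]. Changing the phase of a row or column of $C$, or conjugating $C$, preserves the principal minors of $H$. No orbit can detect these operations.

Usually there is no other ambiguity. Suppose that the graph is connected, that $N\ge4$, and that $\operatorname{rank}H[S,S^c]\ge2$ for every vertex set with $2\le|S|\le N-2$. Loewy's theorem [13] then states that any matrix with the same principal minors is diagonally similar to $H$ or $H^T$. The $2\times2$ minors fix $|H_{jk}|$, so the similarity can be taken to consist of phases. Matrices with rank-one cuts are classified in Ref. [14].

The subgraphs of Ref. [6] are observed by tracing out the remaining modes. The reduced states are Gaussian, so Theorem 1 applies to them too. Two overlapping families can be separated by further photon-number orbits exactly when no relabelling makes their photon statistics equal.

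## IV. Evaluation of graph isomorphism with one threshold detector

Theorem 2 involves infinitely many orbits and photon-number resolution. Both requirements can be removed.

Choose a mask $w\in(0,1)^N$. At each shot, assign its $N$ transmissions to the modes in a uniformly random order, which is not recorded. Then record only whether any photon is detected. Time-frequency modes share one fiber, so this takes a programmable attenuator and one threshold detector, whose dead time within a shot is irrelevant.

Without displacement, and up to a graph-independent dark-count factor, the probability of no click is

$$
F_A(w)=\frac1{N!}\sum_\sigma P(\sigma w)^{-1/2}. \tag{5}
$$

**Theorem 3.** *Consider a semialgebraic family of adjacency matrices of real dimension $r$. For almost every choice of $2r+1$ masks, any two members of the family with the same $2r+1$ values of $F_A$ have the same orbit probabilities.*

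Unweighted graphs on $N$ vertices form a finite family, for which $r=0$. For almost every mask, **the single number $F_A(w)$ therefore determines the graph up to isomorphism**.

Complex graphs on the $6+6$ modes of Ref. [6] have $r=72$. In that case 145 numbers distinguish all pairs that the full set of orbits distinguishes. The count $2r+1$ comes from a dimension argument used in parameter identification [15] and for separating invariants [16].

## V. Number of photons and samples

Completeness does not say how many photons are needed. For bipartite graphs in the lossless adjacency encoding, orbits with fewer than $2N\cdot N!$ photons suffice (Methods B).

A different use of the same device gives a polynomial bound. In the *edge-mode encoding* of a simple graph, not necessarily bipartite, each vertex is a signal mode and each edge is an idler mode. The matrix $C$ is the incidence matrix, with $C_{ve}=1$ if $v$ is an endpoint of $e$ and zero otherwise.

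**Theorem 4.** *Two simple graphs with $N$ vertices and $m$ edges are isomorphic if and only if, in the lossless edge-mode encoding, their two-colour orbits with at most $2mN(N-1)$ photon pairs have the same probabilities. With uniform loss, the same holds for all but finitely many values of $c$.*

The proof also shows that $\exp[O(mN^2\log N)]$ lossless samples distinguish two given non-isomorphic graphs, provided that $1/c$ and $1/(1-\tanh\xi)$ are polynomial in $N$. Neither resource can be made small.

**Theorem 5.** *For every $N\ge32$ divisible by 16, there are two non-isomorphic, cospectral, connected, 6-regular bipartite graphs on $N$ vertices with the following properties in both encodings, without displacement.*

*(a) Without loss or noise, all orbits with fewer than $N/4$ photons have the same probabilities, for every $c$.*

*(b) If $\tanh\xi\le0.3$, the orbit distributions have total variation distance at most $e^{-N/32}$, with or without uniform loss and noise.*

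*(c) After adding a disjoint star with 400 edges to both graphs, the bound in (b) holds at every admissible squeezing.*

The range in (b) includes the squeezing $|\xi|\simeq0.3$ of Ref. [6]. Any test that uses only the orbits of its samples, and identifies which of these two graphs was encoded with probability $2/3$, needs at least $e^{N/32}/3$ samples. The same applies to the shuffled masks of Sec. IV.

Graph isomorphism can be decided classically in quasipolynomial time [17]. Orbit feature vectors in these encodings therefore give no worst-case speed-up, contrary to a motivation given in Refs. [3,6]. The bound does not apply to methods that keep the detector labels.

## VI. Conclusions

We showed that orbit probabilities identify every graph with non-negative weights, and that uniform loss and noise do not affect this conclusion. For complex bipartite graphs they identify precisely the principal minors of the Hermitian adjacency matrix, up to relabelling. One threshold detector gives access to the same information. In the edge-mode encoding, polynomially many photons are necessary and sufficient, while the worst-case number of samples is exponential.

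We have not determined whether polynomially many photons suffice in the adjacency encoding. Our completeness proof also does not cover detectors that collect several unresolved spectral modes, for which $P$ has higher degree.

## Methods

### A. Linear independence of the generating functions

**Lemma.** *Let $\mathcal F_N$ be the set of analytic germs $f=P^{-1/2}e^R$ at $0\in\mathbb C^N$, with $f(0)=1$. Here $P$ is a polynomial of degree at most two in each variable with $P(0)=1$, and $R$ is rational and regular at $0$ with $R(0)=0$. Distinct members of $\mathcal F_N$ are linearly independent.*

We first take $N=1$, with variable $t$, and begin with a standard fact of differential algebra. Let $g_1,\dots,g_r$ be nonzero meromorphic germs with rational logarithmic derivatives, and suppose that no ratio $g_i/g_j$ with $i\ne j$ is rational. Then $\sum_jg_j\ne0$.

This is clear for $r=1$. For $r>1$, dividing a vanishing sum by $g_1$ and differentiating gives $\sum_{j\ge2}(g_j/g_1)'=0$. Each term is a nonzero rational multiple of $g_j/g_1$. These $r-1$ terms satisfy the same hypotheses, so the fact follows by induction.

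Now let $\sum_j\alpha_jf_j=0$ with distinct $f_j\in\mathcal F_1$. Put two functions in the same class when their ratio is rational. The partial sum over a class is a rational multiple of any of its members. By the fact above, every partial sum vanishes.

Within a class, $e^{2(R_i-R_j)}=(f_i/f_j)^2P_i/P_j$ is rational. A nonconstant rational function has a pole on the Riemann sphere, where its exponential has an essential singularity. Hence $R_i=R_j$.

It follows that $P_i/P_j$ is the square of a rational function, so $P_i$ and $P_j$ have the same roots of odd multiplicity. Since their degrees are at most two, either $P_i=P_j$, or both are squares of the form $(1-\beta t)^2$, with $\beta=0$ allowed.

A class thus consists either of one function, or of functions $e^R/(1-\beta_jt)$ with distinct $\beta_j$. The Taylor coefficients of $1/(1-\beta_jt)$ form a Vandermonde matrix, so in both cases all $\alpha_j$ vanish.

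For $N>1$ we use induction. Write $w=(t,y)$ and

$$
f_j(t,y)=f_j(0,y)\,h_j(t,y).
$$

Then $f_j(0,\cdot)\in\mathcal F_{N-1}$, and $h_j(\cdot,y)\in\mathcal F_1$ for every small $y$. Group the indices according to the germ $h_j$.

For $y$ outside a nowhere dense analytic set, different groups give different functions $h_j(\cdot,y)$. The one-variable case then yields

$$
\sum_{j\in\text{group}}\alpha_jf_j(0,y)=0
$$

for each group. By continuity this holds for all small $y$. Within a group the germs $f_j(0,\cdot)$ are distinct, because the $f_j$ are distinct. The induction hypothesis gives $\alpha_j=0$. ∎

The functions in Eq. (4) belong to $\mathcal F_N$. Equality of their germs extends to $[0,1]^N$ by analyticity, and hence to the distributions. This completes the proof of Theorem 1.

### B. Recovery of the graph in the presence of loss and noise

Suppose that the orbit probabilities agree. By Theorem 1 we can relabel one graph so that $G=G'$. Then $e^{2(R-R')}=P/P'$. Applying the essential-singularity argument on each line through the origin gives $R=R'$ and $P=P'$.

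Let $K_0$ and $P_0$ refer to the ideal state (1). The channel gives $K=\eta K_0+n_{\rm th}\mathbb I$. Factoring $\mathbb I+n_{\rm th}W$ out of the determinant,

$$
P(w)=P_0(u)\prod_j(1+n_{\rm th}w_j)^2,\qquad u_j=\frac{\eta w_j}{1+n_{\rm th}w_j}. \tag{6}
$$

The map $w\mapsto u$ is invertible near zero, so $P_0=P_0'$. The two ideal undisplaced states thus have the same photon statistics. Conversely, in the absence of displacement, $P_0=P_0'$ implies $G=G'$.

Let $p_0$ be the ideal vacuum probability. By Eq. (1), one photon in each of two modes $j\ne k$ has probability $p_0c^2|A_{jk}|^2$, and two photons in mode $j$ have probability $p_0c^2|A_{jj}|^2/2$. Non-negative weights are therefore equal. Isomorphic graphs clearly have equal orbit probabilities, which proves Theorem 2(a).

For part (b), the singular value decomposition shows that $\exp(c\sum C_{jk}a_j^\dagger b_k^\dagger)|\mathrm{vac}\rangle$ has squared norm $1/\det(\mathbb I-c^2CC^\dagger)$. Set $z_j=1-w_j$ and $Z=\mathrm{diag}(z)=X\oplus Y$, where $X$ and $Y$ act on the signal and idler modes. Weighting each photon amplitude by $\sqrt{z_j}$ replaces $C$ by $X^{1/2}CY^{1/2}$. The ideal generating function is therefore

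$$
G_0=\frac{\det(\mathbb I-c^2CC^\dagger)}{\det(\mathbb I-c^2XCYC^\dagger)}=\frac{\det(\mathbb I-cH)}{\det(\mathbb I-cZH)}. \tag{7}
$$

Moreover,

$$
\det(\mathbb I-cZH)=\sum_S(-c)^{|S|}\det H[S,S]\prod_{j\in S}z_j .
$$

Thus $G_0$ and the principal minors determine each other. ∎

For ideal bipartite states, Eq. (7) also bounds the photon number. The difference of the two sides of Eq. (4) is a rational function of $z$. Over a common denominator equal to one at $z=0$, its numerator has degree less than $2N\cdot N!$. If it is nonzero, it has a nonzero Taylor coefficient of total degree less than $2N\cdot N!$.

### C. Choice of the attenuation masks

The entries of $K$ are rational functions of the real and imaginary parts of $A$. Hence $F_A(w)$ is semialgebraic in $(A,w)$.

If $A$ and $A'$ have different orbit probabilities, Eq. (4) shows that $F_A-F_{A'}$ is a nonzero analytic function on $(0,1)^N$. Its zero set has dimension at most $N-1$.

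Let $q=2r+1$. Consider the tuples $(A,A',w^{(1)},\dots,w^{(q)})$ for which $F_A\not\equiv F_{A'}$, but the two functions agree at all $q$ masks. These tuples form a semialgebraic set. Its fibers over $(A,A')$ have dimension at most $q(N-1)$, so its dimension is at most [18]

$$
2r+q(N-1)=qN-1 .
$$

Projection does not increase dimension. The lists of masks that fail for some pair therefore have measure zero in $(0,1)^{qN}$. This proves Theorem 3. ∎

### D. Polynomial bound on the number of photons

We first express certain phase averages through orbit probabilities. We then choose an average that recognizes the graph.

In the edge-mode encoding, let $\lambda$ and $\mu$ be the signal and idler patterns. Let $\gamma_{\lambda\mu}$ be the coefficient of $x^\lambda$ in $\prod_{e=\{u,v\}}(x_u+x_v)^{\mu_e}$. It vanishes unless $|\lambda|=|\mu|$. Expanding the state gives

$$
p(\lambda,\mu)=p_0\,c^{2|\mu|}\,\frac{\lambda!}{\mu!}\,\gamma_{\lambda\mu}^2 , \tag{8}
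$$

where $\lambda!=\prod_v\lambda_v!$, and similarly for $\mu!$.

For $t>0$ and labels $u,v\in\{1,\dots,N\}$, define

$$
s_{uv}=\big|t^ue^{i\theta_u}+t^ve^{i\theta_v}\big|^2=t^{2u}+2t^{u+v}\cos(\theta_u-\theta_v)+t^{2v}.
$$

Given a polynomial $f(s)=\sum_{j=0}^Df_js^j$, set

$$
L=\sum_\sigma\Big\langle\prod_{\{u,v\}\text{ edge}}f\big(s_{\sigma(u)\sigma(v)}\big)\Big\rangle . \tag{9}
$$

The sum runs over all labellings of the vertices, and the brackets average over independent uniform phases. Parseval's identity gives

$$
L=\sum_{\lambda,\mu}\Big(\prod_ef_{\mu_e}\Big)\Big(\sum_\sigma\prod_vt^{2\sigma(v)\lambda_v}\Big)\gamma_{\lambda\mu}^2 .
$$

The two factors in parentheses do not depend on the graph and are constant on two-colour orbits. The first vanishes if $|\mu|>mD$. By Eq. (8), the orbit probabilities with at most $mD$ pairs, divided by $p_0$, determine $L$. This holds for every $t$ and every $f$ of degree at most $D$, including polynomials whose coefficients depend on $t$.

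For $0\le l\le j\le N$, let

$$
q_{jl}(s)=(s-t^{2j})^2+t^{2(j+l)} .
$$

If $u>v$ and $\cos(\theta_u-\theta_v)\ne0$, then $q_{jl}(s_{uv})$ is a polynomial in $t$ with positive leading coefficient and degree

$$
\deg_tq_{jl}(s_{uv})=\begin{cases}4\max(u,j),&j\ne u,\\ 2u+2\max(v,l),&j=u.\end{cases} \tag{10}
$$

For a set $E$ of pairs of labels, define

$$
f_E=\prod_{1\le l<j\le N}g_{jl},\qquad g_{jl}=\begin{cases}q_{j,l-1}\,q_{j,l+1},&\{j,l\}\in E,\\ q_{jl}^2,&\{j,l\}\notin E.\end{cases}
$$

Its degree in $s$ is $D=2N(N-1)$. Let $\Phi(u,v)=\deg_tf_\emptyset(s_{uv})$.

The first line of Eq. (10) does not depend on $l$. In the second line, the combination $\max(v,l-1)+\max(v,l+1)-2\max(v,l)$ equals one if $v=l$ and zero otherwise. Therefore

$$
\deg_tf_E(s_{uv})=\Phi(u,v)+2\cdot\mathbf 1\big[\{u,v\}\in E\big].
$$

All leading coefficients are positive for almost all phases, so they cannot cancel in the average or in the sum of Eq. (9). With $f=f_E$, we obtain

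$$
\deg_tL=\max_{E'}\big[\Phi(E')+2|E\cap E'|\big]. \tag{11}
$$

Here $E'$ runs over the edge sets of all labellings of the graph, and $\Phi(E')$ is the sum of $\Phi$ over $E'$.

Now take two non-isomorphic graphs with $m$ edges. Choose $E$ to maximize $\Phi(E)$ among all labellings of *both* graphs. For the graph from which $E$ comes, Eq. (11) gives $\Phi(E)+2m$. Every labelling of the other graph has $\Phi(E')\le\Phi(E)$ and $|E\cap E'|\le m-1$, so its degree is smaller.

The two polynomials $L$ are thus different. Some orbit $O$ with $j\le k=2mN(N-1)$ pairs must have different weights

$$
\Omega(O)=\frac{p(O)}{p_0c^{2j}}
$$

in the two graphs. The vacuum is itself an orbit, so the lossless part of Theorem 4 follows.

With loss, the probability of $O$ is a rational function of $c$, by Eq. (7) with $z_i$ replaced by $1-\eta+\eta z_i$. Its expansion is $(\eta c)^{2j}\Omega(O)+O(c^{2j+2})$. The difference between the two graphs is therefore a nonzero rational function, which has finitely many zeros. ∎

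For the sample bound, Eq. (8) shows that the two weights differ by at least $1/k!$. If the lossless orbit distributions have total variation distance $\delta$, the ratios $p(O)/p_0$ differ by at most $2\delta/(p_0p_0')$. Hence

$$
\delta\ge\frac{p_0p_0'\,c^{2k}}{2\,k!},\qquad p_0,p_0'\ge(1-\tanh^2\xi)^N ,
$$

where $\xi$ is the larger squeezing of the two encodings. A number $O(\delta^{-2})$ of samples distinguishes the two distributions.

### E. Graphs with exponentially close orbit distributions

We use the construction of Cai, Fürer and Immerman [19], in the form given by Roberson [20]. Let $B$ be the prism over a cycle of length $N/8$. It is connected, 3-regular and bipartite, and has $N/4$ vertices.

For a set $U$ of vertices of $B$, the graph $X_U$ has four vertices $(v,S)$ above each vertex $v$ of $B$. Here $S$ is a subset of the three edges at $v$, of odd size if $v\in U$ and of even size otherwise. Vertices $(u,S)$ and $(v,T)$ are adjacent when $uv$ is an edge of $B$ that belongs to both or to neither of $S$ and $T$. The graph $X_U$ is 6-regular and bipartite. We compare $X_\emptyset$ with $X_{\{v_0\}}$, for any fixed $v_0$.

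*The graphs are not isomorphic.* This is proved in Ref. [20] as follows. A homomorphism $B\to X_U$ projects to a homomorphism $B\to B$. The lifts of a given projection solve a linear system over $\mathbb F_2$, in which only the right-hand side depends on $U$. The system is homogeneous for $U=\emptyset$, so $X_\emptyset$ admits at least as many lifts.

The identity lifts to $X_\emptyset$. It does not lift to $X_{\{v_0\}}$, because in any lift $\sum_v|S_v|$ counts each edge zero or two times. The two graphs therefore receive different numbers of homomorphisms from $B$.

*The graphs are cospectral.* Above each $v$, the constant function and the three functions $\chi_e(S)=(-1)^{\mathbf 1[e\in S]}$ form an orthogonal basis. The adjacency block above an edge $e$ has entries $[1+\chi_e(S)\chi_e(T)]/2$. In the normalized basis, the adjacency matrix is

$$
2A_B\oplus\bigoplus_e\begin{bmatrix}0&2\\2&0\end{bmatrix},
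$$

independently of $U$. The eigenvalue 6 is simple, so $X_U$ is connected. The incidence matrix obeys $CC^T=6\mathbb I+A$. Thus $p_0$ is the same for the two graphs in either encoding.

*Comparison of the orbits.* Toggling the membership of an edge $uv$ in all sets above $u$ and $v$ is an isomorphism from $X_U$ to $X_{U\triangle\{u,v\}}$. Repeating this along a path gives an isomorphism from $X_{\{v_0\}}$ to $X_{\{v\}}$ for any $v$. It preserves the projection to $B$.

We say that a pattern *touches* $v$ if it occupies a vertex above $v$, or an edge mode with an endpoint above $v$. Fix a proper subset $\mathcal T$ of the vertices of $B$, and choose $v\notin\mathcal T$. The graphs $X_{\{v\}}$ and $X_\emptyset$ coincide after deleting the vertices above $v$. Also, the probability of a pattern depends only on $p_0$ and on the part of the graph that it occupies.

We therefore obtain a bijection between the patterns of the two graphs that touch exactly $\mathcal T$. It preserves probabilities and orbits, including two-colour orbits. Only patterns touching all of $B$ can contribute a difference.

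A pattern of nonzero probability with $k$ pairs touches at most $2k$ vertices of $B$. In the edge-mode encoding, this holds because every signal photon lies on an endpoint of an occupied edge. Touching all of $B$ requires $2k\ge N/4$, which proves Theorem 5(a). The total variation distance is at most $\Pr[k\ge N/8]$.

*Tail bound.* The number $k$ is a sum of independent geometric variables with ratios $\tau_j=c^2s_j^2\le0.09$. The quantity $\sum_js_j^2/\|C\|^2$ equals $3N/36$ in the adjacency encoding and $6N/12$ in the edge-mode encoding. In both cases $\sum_j\tau_j\le0.045N$. Markov's inequality applied to $2^k$ gives

$$
\Pr[k\ge N/8]\le2^{-N/8}\prod_j\frac{1-\tau_j}{1-2\tau_j}\le\exp\Big[-N\Big(\frac{\ln2}8-\frac{0.045}{0.82}\Big)\Big]\le e^{-N/32}.
$$

Uniform loss, thermal noise and dark counts act on the photon number of each mode through the same stochastic map. The observed orbit is thus a random function of the ideal orbit, and the distance cannot increase. The same is true of threshold detection and shuffled masks. This proves (b).

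Finally, a star with 400 edges forces $c<1/20$ in either encoding, so that $c\|C\|<0.3$ on the component $X_U$. The photons of the star are independent of the others and have the same distribution for both graphs. They cannot increase the distance, which proves (c). ∎

## References

[1] C. S. Hamilton et al., Phys. Rev. Lett. **119**, 170501 (2017).

[2] K. Brádler, P.-L. Dallaire-Demers, P. Rebentrost, D. Su and C. Weedbrook, Phys. Rev. A **98**, 032310 (2018).

[3] K. Brádler, S. Friedland, J. Izaac, N. Killoran and D. Su, Spec. Matrices **9**, 166 (2021).

[4] M. Schuld, K. Brádler, R. Israel, D. Su and B. Gupt, Phys. Rev. A **101**, 032314 (2020).

[5] J. M. Arrazola et al., Nature **591**, 54 (2021).

[6] M. Borghi, E. Brusaschi, M. Liscidini, M. Galli and D. Bajoni, arXiv:2502.00491.

[7] K. Brádler, R. Israel, M. Schuld and D. Su, arXiv:1910.04022.

[8] A. Anteneh and O. Pfister, arXiv:2301.01232.

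[9] I. L. Maxwell, S. N. van den Hoven and J. J. Renema, arXiv:2512.24423.

[10] D. Grier, D. J. Brod, J. M. Arrazola, M. B. de Andrade Alonso and N. Quesada, Quantum **6**, 863 (2022).

[11] C. Weedbrook et al., Rev. Mod. Phys. **84**, 621 (2012).

[12] S. J. Yakowitz and J. D. Spragins, Ann. Math. Statist. **39**, 209 (1968).

[13] R. Loewy, Linear Algebra Appl. **78**, 23 (1986).

[14] A. Chatterjee, S. Ghosh, R. Gurjar and R. Raj, ECCC Report TR24-150 (2024).

[15] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[16] N. Dym and S. J. Gortler, Found. Comput. Math. **25**, 375 (2025).

[17] L. Babai, Proc. 48th ACM Symposium on Theory of Computing, 684 (2016).

[18] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[19] J.-Y. Cai, M. Fürer and N. Immerman, Combinatorica **12**, 389 (1992).

[20] D. E. Roberson, arXiv:2206.10321.
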